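\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lrc}{\lrcorner\,}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1}: }{\hfill$\square$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title{Skew Killing spinors in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

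\begin{document}
\maketitle

\begin{abstract}
\noindent We classify locally, in every dimension, the Riemannian spin manifolds that carry a nonzero solution of $\nabla_X\psi=AX\cdot\psi$ with $A$ skew-symmetric. Such a manifold is either the quotient of a manifold with a parallel spinor by a Killing vector field, or the product of a manifold with a parallel spinor and one of three further geometries. These come from arbitrary one-parameter families of K\"ahler metrics, from steady K\"ahler--Ricci solitons, and from conformally closed $\mathrm{G}_2$-structures. Nothing is assumed about the rank of $A$, completeness or analyticity. For closed manifolds we obtain a global splitting of the universal cover.
\end{abstract}

\noindent{\small{\it Mathematics Subject Classification} (2020): 53C25, 53C27, 53C29.}

\noindent{\small{\it Keywords}: Skew Killing spinors, holonomy, K\"ahler--Ricci solitons, $\mathrm{G}_2$-structures.}

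\section{Introduction}

Let $(M^n,g)$ be a connected Riemannian spin manifold with spinor bundle $\Sigma M$. Many special geometries are encoded in a nonzero solution $\psi$ of
\begin{equation}\label{sks}
\nabla_X\psi=AX\cdot\psi\qquad\text{for all }X\in TM,
\end{equation}
where $A$ is an endomorphism field, called the Killing map. For $A=0$ the possible geometries were determined by Wang \cite{Wang}. When $A$ is a nonzero real multiple of the identity, B\"ar \cite{Baer} reduced the problem to Wang's theorem by passing to the cone. When $A$ is symmetric and the data are analytic, the solutions are exactly the restrictions of parallel spinors to hypersurfaces \cite{AMM}, see also \cite{BGM}.

If $A$ is skew-symmetric, $\psi$ is called a {\it skew Killing spinor}. Habib \cite{Habib} met the skew-symmetric part of $A$ in an eigenvalue estimate for the Dirac operator and related it to the O'Neill tensor of a Riemannian flow. Since then the equation has been studied one dimension at a time. Habib and Roth \cite{HR} showed that it forces constant curvature for $n=2$ and local conformal flatness for $n=3$. For $n=6$ and $n=7$, Agricola, Chiossi, Friedrich and H\"oll \cite{ACFH} identified the corresponding classes of $\mathrm{SU}(3)$- and $\mathrm{G}_2$-structures. Ginoux, Habib and Kath \cite{GHK} treated $n=4$. They settled the case where $A$ is everywhere degenerate. In the non-degenerate case they translated (\ref{sks}) into equations for an almost complex structure $J$ and a Killing vector field $\eta$, and solved these when $A\eta$ is parallel to $J\eta$. These classifications depend on the algebra of spinors in low dimensions. We know of no classification for $n=5$ or for any $n\ge8$.

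The purpose of this paper is to give the classification for all $n$. It involves four types of manifolds. Each type comes with a Killing map, specified in Sections \ref{S4} and \ref{S5}. Killing maps are considered up to a global sign.

\begin{itemize}
\item[(Q)] {\it Quotients.} The local quotient of a Riemannian spin manifold by a nowhere vanishing Killing vector field that preserves a nonzero parallel spinor.

\item[(K)] {\it Families of K\"ahler metrics.} The manifold $I\times P$ with the metric
\begin{equation}\label{typeK}
|\Theta|_{g_t}^{-2}\,dt^2+g_t .
\end{equation}
Here $I$ is an interval, $P$ is a complex manifold with a holomorphic volume form $\Theta$, and $(g_t)_{t\in I}$ is any smooth family of K\"ahler metrics on $P$.

\item[(S)] {\it Solitons.} A manifold $M_1$ such that the Riemannian product $M_1\times\R$ is locally of type (K), its Killing map is pulled back from $M_1$, and the derivative of $\log|\Theta|_{g_t}$ along $\R$ is a constant $\mu\neq0$. Outside a smooth, possibly empty, hypersurface, these are locally exactly the metrics
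\begin{equation}\label{typeS}
g_P+\frac1{\Scal_P}\,Jd\phi\otimes Jd\phi ,
\end{equation}
where $(P,g_P,J,\phi)$ is a steady gradient K\"ahler--Ricci soliton with
\begin{equation}\label{soliton}
\Ric_P+\nabla d\phi=0,\qquad \Scal_P+|d\phi|^2=-4\mu^2,
\end{equation}
see Proposition \ref{p:S}.

\item[(G)] {\it $\mathrm{G}_2$-structures.} A manifold $M_1$ of dimension $7-k$, $k\in\{0,1,2\}$, such that the product metric on $M_1\times\R^k$ is induced by a translation invariant, locally conformally closed $\mathrm{G}_2$-structure.
\end{itemize}

\noindent{\bf Theorem A.} {\it Let $(M^n,g)$ be a simply connected Riemannian spin manifold carrying a nonzero skew Killing spinor with Killing map $A$. Then at least one of the following holds.
\begin{enumerate}
\item Every point of $M$ has a neighbourhood of type {\rm(Q)}.
\item There is a parallel orthogonal splitting $TM=T_1\oplus T_2$, possibly with $T_2=0$, with the following property. In the associated local product $M_1\times M_2$ around any point, $M_2$ carries a nonzero parallel spinor, $A$ is pulled back from $M_1$, and $M_1$ is of type {\rm(K)}, {\rm(S)} or {\rm(G)}. The type is the same at all points.
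\end{enumerate}
Conversely, all these manifolds locally carry nonzero skew Killing spinors.}

\medskip
Type (Q) is the counterpart of the hypersurface theorem for symmetric $A$, with submersions in place of immersions. Theorem A lists all the ways in which this counterpart can fail. The types overlap. However, metrics of type (Q) are real analytic, whereas type (K) involves an arbitrary function of all the variables. In dimension four we obtain a classification without the hypothesis on $A\eta$ made in \cite{GHK}, see Corollary \ref{c:four}. For closed manifolds, the first alternative is not needed.

\medskip
\noindent{\bf Theorem B.} {\it Let $(M^n,g)$ be a closed connected Riemannian spin manifold carrying a skew Killing spinor that is not parallel. Then its universal cover is a Riemannian product $M_1\times M_2$, where $M_2$ carries a nonzero parallel spinor and $M_1$ is locally of type {\rm(K)}, {\rm(S)} or {\rm(G)}. Moreover, the type can be chosen so that $\pi_1(M)$ is infinite in case {\rm(K)} and the exceptional hypersurface is non-empty in case {\rm(S)}. In particular, if $M$ is simply connected, irreducible and of odd dimension, then $n=5$ or $n=7$.}

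\medskip
We view $\psi$ as a parallel spinor for a metric connection on $E=TM\oplus\R\nu$. This connection has torsion, so Berger's theorem does not apply. Two observations replace it. The first is that $(\nu\wedge A)\cdot\psi$ is again parallel modulo $E\cdot\psi$ (Section \ref{S2}). After multiplying $M$ by a line if necessary, this produces a closed one-form $v$ and a three-form $H$ (Section \ref{S3}). If $H=0$, then $M$ is of type (Q) (Section \ref{S4}). The second observation is that a nonzero value of $H$ forces the stabiliser of $\psi$ to act transitively on a sphere through $\nu$. This leads to the other three types (Section \ref{S5}). Theorems A and B are proved in Section \ref{S6}.

\section{Integrability conditions on $TM\oplus\R$}\label{S2}

Let $A$ be a skew-symmetric endomorphism field on $M$. Put
\[B:=2A,\qquad E:=TM\oplus\R\nu,\]
where $\nu$ is a unit section orthogonal to $TM$. The letters $X,Y,Z,U$ denote vectors tangent to $M$, and $(e_j)$ is an orthonormal frame of $TM$. We identify vectors with one-forms. A two-form $\beta$ is identified with the endomorphism $y\mapsto\beta y:=y\lrc\beta$, and $\beta_*$ is the induced derivation of $\Lambda^*E$. We write $\pi:\Lambda^2E\to\Lambda^2TM$ for the orthogonal projection.

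Extend the Levi-Civita connection by $\nabla\nu=0$ and define a metric connection on $E$ by $D_X:=\nabla_X-\nu\wedge BX$. Thus
\begin{equation}\label{D}
D_X\nu=-BX,\qquad D_XY=\nabla_XY+B(X,Y)\nu .
\end{equation}
With $C(X,Y):=(\nabla_XB)Y-(\nabla_YB)X$, its curvature is
\begin{equation}\label{RD}
R^D(X,Y)=R(X,Y)+BX\wedge BY-\nu\wedge C(X,Y).
\end{equation}

By a {\it spinor of $E$} we mean a section of a bundle $S$ associated with the spin structure of $M$ and with some finite-dimensional real Euclidean module over the Clifford algebra $\mathrm{Cl}_{n+1}$. It is essential that we allow reducible modules. We have $y\cdot\Phi=y\wedge\Phi-y\lrc\Phi$ for a vector $y$ and a form $\Phi$. Vectors and two-forms act skew-symmetrically on $S$, and three-forms act symmetrically. On $S$,
\[D_X\psi=\nabla_X\psi-\nu\cdot AX\cdot\psi .\]
With the Clifford multiplication $X\mapsto\nu\cdot X$, the bundle $S\otimes\C$ is a sum of copies of $\Sigma M$, up to the sign of the multiplication. Hence $E$ has a nonzero $D$-parallel spinor if and only if (\ref{sks}) has a nonzero solution for $A$ or for $-A$. From now on, parallel means $D$-parallel for objects attached to $E$.

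Let $\psi\neq0$ be a parallel spinor of $E$ and put
\[\fg:=\{\beta\in\Lambda^2E\mid\beta\cdot\psi=0\}.\]
This is a parallel bundle of Lie algebras, and it contains all $R^D(X,Y)$. The map $\pi$ is injective on $\fg$, because $\nu\wedge X$ acts invertibly on $S$ for $X\ne0$.

For $Q=\sum_i\epsilon_i\,\beta_i\otimes\beta_i\in\Sym^2(\Lambda^2E)$ with $\epsilon_i=\pm1$, we set
\[Q(y,z):=\sum_i\epsilon_i\,\beta_i(y,z)\,\beta_i,\qquad b(Q):=\sum_i\epsilon_i\,\beta_i\wedge\beta_i .\]
Then $b(Q)(y_1,y_2,y_3,y_4)$ is twice the cyclic sum of $Q(y_1,y_2)(y_3,y_4)$ over $y_1,y_2,y_3$. In the Clifford algebra, $y\lrc(\beta\wedge\beta)=2(\beta y)\cdot\beta+2\beta(\beta y)$. So for every $Q\in\Sym^2\fg$ there is a {\it symmetric} endomorphism $q$ of $E$ with
\begin{equation}\label{ricci}
(y\lrc b(Q))\cdot\psi=q(y)\cdot\psi\qquad\text{for all }y\in E .
\end{equation}

\begin{prop}\label{p:int}
There is a unique smooth section $\tilde R$ of $\Sym^2\fg$ such that $\tilde R(X,Y)=R^D(X,Y)$ for all $X,Y\in TM$. It satisfies
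\begin{align}
\pi\tilde R(\nu,X)&=\nabla_XB-X\lrc dB,\label{Rnu}\\
b(\tilde R)&=-2B\wedge B-4\,\nu\wedge dB.\label{bR}
\end{align}
Moreover,
\begin{equation}\label{key}
D_X\big((\nu\wedge B)\cdot\psi\big)\in E\cdot\psi\qquad\text{for all }X\in TM.
\end{equation}
\end{prop}

\begin{pf}
Since $B$ is skew-symmetric, (\ref{RD}) shows that $\pi\circ R^D$ is a symmetric endomorphism of $\Lambda^2TM$. Its image lies in $\pi\fg$, so it is a section of $\Sym^2(\pi\fg)$. The bundle isomorphism $\pi:\fg\to\pi\fg$ lifts it uniquely to a section $\tilde R$ of $\Sym^2\fg$. The elements $\tilde R(X,Y)$ and $R^D(X,Y)$ of $\fg$ have the same projection, so they are equal.

We have $\la C(X,Y),Z\ra=dB(X,Y,Z)-(\nabla_ZB)(X,Y)$. By the symmetry of $\tilde R$,
\[\tilde R(\nu,Z)(X,Y)=R^D(X,Y)(\nu,Z)=-\la C(X,Y),Z\ra ,\]
which gives (\ref{Rnu}). Next take cyclic sums over $X,Y,Z$. By the Bianchi identity for $R$, the cyclic sum of $R^D(X,Y)(Z,U)$ is $-(B\wedge B)(X,Y,Z,U)$. The cyclic sum of $R^D(X,Y)(Z,\nu)=\la C(X,Y),Z\ra$ is $2\,dB(X,Y,Z)$. This proves (\ref{bR}).

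Combining (\ref{Rnu}) and (\ref{bR}), we get
\[D_X(\nu\wedge B)=-BX\wedge B+\nu\wedge\nabla_XB=\tfrac14X\lrc b(\tilde R)+\nu\wedge\tilde R(\nu,X).\]
The first term maps $\psi$ into $E\cdot\psi$ by (\ref{ricci}). So does the second, since $(\nu\wedge\beta)\cdot\psi=(\beta\nu)\cdot\psi$ for $\beta\in\fg$.
\end{pf}

\section{The forms $v$ and $H$}\label{S3}

We now apply (\ref{key}) to all parallel spinors at once.

\begin{prop}\label{p:eigen}
Assume that $S$ has a nonzero parallel section. Then there are a vector field $v$ on $M$, a constant $\mu\in\R$ and a parallel section $\psi\ne0$ of $S$ such that
\begin{equation}\label{eigen}
(B+\nu\wedge v+\mu\,\nu)\cdot\psi=0 .
\end{equation}
The field $v$ is determined canonically by $(S,D)$ and is orthogonal to every parallel section of $E$.
\end{prop}

\begin{pf}
Let $\psi_1,\dots,\psi_l$ be an orthonormal basis of the space $\mathcal P$ of parallel sections of $S$. Then $\Psi:=(\psi_1,\dots,\psi_l)$ is a parallel section of $S^{\oplus l}$. Decompose
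\[(\nu\wedge B)\cdot\Psi=v\cdot\Psi+\Psi',\qquad v\in\Gamma(E),\quad\Psi'\perp E\cdot\Psi .\]
The subbundle $E\cdot\Psi$ and its orthogonal complement are parallel. Hence (\ref{key}), applied to $\Psi$, shows that $\Psi'$ is parallel. So there is an endomorphism $\Lambda$ of $\mathcal P$ with
\begin{equation}\label{Lambda}
(\nu\wedge B)\cdot\psi=v\cdot\psi+\Lambda\psi\qquad\text{for all }\psi\in\mathcal P .
\end{equation}
For $y\in E$ we have $l\,\la v,y\ra=\sum_a\la(\nu\wedge B)\cdot\psi_a,y\cdot\psi_a\ra$. This does not depend on the basis. For $y=\nu$ the sum equals $\sum_a\la B\cdot\psi_a,\psi_a\ra=0$, so $v$ is tangent to $M$. If $y$ is a parallel section of $E$, then multiplication by $y$ is a skew-symmetric endomorphism of $\mathcal P$. The sum is then the trace of the product of a symmetric and a skew-symmetric matrix. Thus $v\perp y$.

In particular, $v$ is orthogonal to the parallel sections $z_{ab}$ defined by $\la z_{ab},y\ra=\la y\cdot\psi_a,\psi_b\ra$. That is, $\la v\cdot\psi_a,\psi_b\ra=0$ for all $a,b$. By (\ref{Lambda}), $\Lambda$ is therefore symmetric. Choose an eigenvector $\psi$ with eigenvalue $\mu$ and multiply (\ref{Lambda}) by $\nu$. This gives (\ref{eigen}).
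\end{pf}

Up to normalisation, $\mu$ is the constant found in \cite{HR} for $n=2$, and $v$ is the closed one-form found there for $n=3$.

\begin{rem}\label{r:stab}\rm
The constant $\mu$ can be removed by adding a line. Let $M':=M\times\R$, with coordinate $s$ on $\R$ and $e:=\partial_s$, and pull back $B$ to $M'$. Then $E'=E\oplus\R e$, the section $e$ is parallel, and $D_e=\partial_s$. The map $y\mapsto y\cdot e$ extends to an isomorphism $\mathrm{Cl}(E)\to\mathrm{Cl}^0(E')$, which is the identity on even elements. Through it, $\psi$ becomes a parallel section of $\mathrm{Cl}(E')\otimes_{\mathrm{Cl}^0(E')}S$, and (\ref{eigen}) reads
\[(B+\nu\wedge v')\cdot\psi=0,\qquad v':=v+\mu e .\]
\end{rem}

It therefore suffices to study the following situation.

\begin{itemize}
\item[(N)] $M$ is simply connected, $\psi$ is a parallel spinor of $E$ of length one, and $v$ is a vector field on $M$ such that $\Omega:=B+\nu\wedge v$ is a section of $\fg$.
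\end{itemize}

Under this assumption we define
\begin{equation}\label{defs}
\begin{gathered}
H:=dB-v\wedge B,\qquad \hat R:=\tilde R+2\,\Omega\otimes\Omega\in\Sym^2\fg,\\
\sigma_X:=D_X\Omega+v(X)\,\Omega-\hat R(\nu,X)\in\fg .
\end{gathered}
\end{equation}

\begin{lem}\label{l:H}
Assume {\rm(N)}. Then $dv=0$, and there is a symmetric endomorphism field $r$ of $TM$ such that
\begin{equation}\label{sigma}
b(\hat R)=-4\,\nu\wedge H,\qquad \sigma_X=X\lrc H+\nu\wedge rX .
\end{equation}
\end{lem}

\begin{pf}
The first identity follows from (\ref{bR}) and $\Omega\wedge\Omega=B\wedge B+2\,\nu\wedge v\wedge B$. By (\ref{D}),
\[D_X\Omega=\nabla_XB+v\wedge BX+\nu\wedge(B^2X+\nabla_Xv).\]
Also $\sigma_X=D_X\Omega-v(X)\Omega-\tilde R(\nu,X)$. With (\ref{Rnu}) this gives $\pi\sigma_X=X\lrc H$. Hence the second identity holds, with
\begin{equation}\label{r}
\la rX,Y\ra=\la B^2X,Y\ra+(\nabla_Xv)(Y)-v(X)v(Y)-\tilde R(\nu,X)(\nu,Y).
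\end{equation}
Since $\sigma_X\cdot\psi=0$, we have
\[(X\lrc b(\hat R))\cdot\psi=4\,\nu\cdot(X\lrc H)\cdot\psi=4\,rX\cdot\psi .\]
So $r$ is symmetric by (\ref{ricci}). Now (\ref{r}) shows that $\nabla v$ is symmetric.
\end{pf}

We may thus write $v=d\log h$ for a positive function $h$. Then $H=h\,d(h^{-1}B)$.

\section{The case $H=0$}\label{S4}

A Riemannian manifold with a nowhere vanishing Killing vector field $\xi$ is locally of the form
\begin{equation}\label{KK}
\hat M=M\times\R,\qquad\hat g=g+h^2\theta\otimes\theta,\qquad\xi=\partial_x ,
\end{equation}
where $h>0$ and $\theta-dx$ are pulled back from $M$. We put $\nu:=\xi/h$ and $B:=-\frac h2\,d\theta$. By horizontal lift, $\xi$-invariant tensors and spinors on $\hat M$ are the same as tensors and spinors of $E$. The following is a version of the Gauss formula for Riemannian flows, compare \cite{Habib}.

\begin{lem}\label{l:KK}
On $\xi$-invariant tensors and spinors, the Levi-Civita connection of $\hat g$ satisfies $\hat\nabla_X=D_X$ for $X\in TM$. The operator $\hat\nabla_\nu$ is the action of $-(B+\nu\wedge d\log h)\in\mathfrak{so}(E)$.
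\end{lem}

\begin{pf}
These formulas define a metric connection. The bracket of the horizontal lifts of $X$ and $Y$ is $[X,Y]+2B(X,Y)\nu$. The bracket of the lift of $X$ with $\nu$ is $-X(\log h)\,\nu$. By (\ref{D}), the connection is torsion-free.
\end{pf}

\begin{prop}\label{p:Q}
A manifold of type {\rm(Q)} locally carries a nonzero skew Killing spinor, with Killing map $-\frac h4\,d\theta$. Conversely, if {\rm(N)} holds and $H=0$, then every point of $M$ has a neighbourhood of type {\rm(Q)}.
\end{prop}

\begin{pf}
By Lemma \ref{l:KK}, a $\xi$-invariant parallel spinor on $\hat M$ is $D$-parallel. Conversely, if $H=0$, then $h^{-1}B$ is closed. So locally there is a form $\theta$ as in (\ref{KK}) with $d\theta=-2h^{-1}B$. Since $D\psi=0$ and $\Omega\cdot\psi=0$, the invariant spinor $\psi$ is parallel on $\hat M$.
\end{pf}

\section{The case $H\neq0$}\label{S5}

\subsection{Transitivity and splitting}

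In this subsection we assume (N) and that $H$ does not vanish identically. The first two lemmas are algebraic, and take place at any point where $H\neq0$. At such a point let $\fk\subset\fg$ be the Lie algebra generated by all $\sigma_X$, let $K\subset\mathrm{SO}(E)$ be the corresponding connected group, and put
\[\ker H:=\{X\in TM\mid X\lrc H=0\},\qquad W:=(\ker H)^\perp\subset E .\]
Then $\nu\in W$ and $\dim W\geq4$.

\begin{lem}\label{l:trans}
The group $K$ acts trivially on $W^\perp$ and transitively on the unit sphere of $W$.
\end{lem}

\begin{pf}
Let $w\in\ker H$. Then $\pi\sigma_w=0$, hence $\sigma_w=0$ and $rw=0$. Since $r$ is symmetric, (\ref{sigma}) gives $\sigma_Xw=0$ for all $X$. This is the first claim.

An open orbit of a group of isometries of a connected manifold is the whole manifold. So it remains to show that every $w\in TM$ orthogonal to $\fk\nu$ lies in $\ker H$. Put $\beta:=w\lrc H$. Since $w$ is orthogonal to $\sigma_X\nu=rX$ for all $X$, we have $rw=0$. Thus $\beta=\sigma_w$ and $\beta\cdot\psi=0$. Furthermore,
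\[0=\la[\sigma_X,\sigma_Y]\nu,w\ra=\beta(X,rY)+\beta(rX,Y).\]
So the endomorphisms $\beta$ and $r$ anticommute. Then $\beta\circ r$ is symmetric and trace-free, and in the Clifford algebra
\begin{equation}\label{zero}
\sum_j\beta e_j\cdot re_j=\sum_j\beta(re_j)\cdot e_j=0 .
\end{equation}

Every three-form $F$ satisfies $F\cdot F=|F|^2-\sum_j(e_j\lrc F)\wedge(e_j\lrc F)$, see for instance \cite{AF}. Therefore $F\cdot F+\sum_j(e_j\lrc F)\cdot(e_j\lrc F)=-2|F|^2$. Evaluating on $\psi$ and polarising, we obtain
\[2\la H,F\ra=\sum_j\la(e_j\lrc H)\cdot\psi,(e_j\lrc F)\cdot\psi\ra-\la H\cdot\psi,F\cdot\psi\ra .\]
Take $F=w\wedge\beta$. Since $\beta w=0$ and $\beta\cdot\psi=0$, we have $F\cdot\psi=0$ and $(e_j\lrc F)\cdot\psi=-w\cdot\beta e_j\cdot\psi$. Also $(e_j\lrc H)\cdot\psi=-\nu\cdot re_j\cdot\psi$ and $\la H,F\ra=|\beta|^2$. Hence, by (\ref{zero}),
\[2|\beta|^2=\sum_j\la\nu\cdot re_j\cdot\psi,\,w\cdot\beta e_j\cdot\psi\ra=\sum_j\la w\cdot\nu\cdot\beta e_j\cdot re_j\cdot\psi,\psi\ra=0 .\]
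Thus $w\in\ker H$.
\end{pf}

The next step uses normal spaces of orbits, in the spirit of Olmos' proof of Berger's theorem \cite{Olmos}.

\begin{lem}\label{l:E1}
There is a $\fg$-invariant subspace $E_1\supset W$ such that the compact connected group with Lie algebra $\fg_1:=\fg\cap\Lambda^2E_1$ is transitive on the unit sphere of $E_1$.
\end{lem}

\begin{pf}
Let $\fn$ be the ideal of $\fg$ generated by $\fk$, let $N$ be the corresponding connected group, and let $E_1$ be the span of $NW$. The complementary ideal of $\fn$ commutes with $\fn\supset\fk$. So it preserves $W=\fk E$, and hence $E_1$. Thus $E_1$ is $\fg$-invariant. It follows that $\fg_1$ is an ideal containing $\fk$, so $\fn\subset\fg_1$. The group of $\fg_1$ is compact because it comes from the common stabiliser of $\psi$ and of the vectors in $E_1^\perp$.

It suffices to show that a vector $w$ orthogonal to $\R\nu+\fn\nu$ is orthogonal to $E_1$. Such a $w$ is orthogonal to $W=\R\nu+\fk\nu$, so it is fixed by $K$. Applying elements of $K$, we see that $w\perp\fn(k\nu)$ for all $k\in K$. Hence $w\perp\fn W$, that is, $\fn w\perp W$. Now $K$ acts isometrically on the connected orbit $Nw$, fixes $w$, and acts trivially on the tangent space $\fn w$. So it fixes this orbit pointwise. Thus $Nw\perp W$, which means $w\perp E_1$.
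\end{pf}

Fix a point $p$ with $H_p\ne0$. The holonomy group of $D$ is connected and its Lie algebra lies in $\fg_p$. So the space $E_1$ at $p$ extends to a parallel subbundle. We obtain a parallel orthogonal splitting $E=E_1\oplus E_2$ with $\fg\subset\Lambda^2E_1\oplus\Lambda^2E_2$, and a parallel bundle $\fg_1=\fg\cap\Lambda^2E_1$.

\begin{prop}\label{p:split}
On all of $M$ we have $\nu\in E_1$ and $\Omega\in\fg_1$, and the curvature of $E_1$ takes values in $\fg_1$. The subbundle $E_2\subset TM$ is parallel for the Levi-Civita connection. In the associated local product $M_1\times M_2$, where $TM_2=E_2$, the form $B$ is pulled back from $M_1$, and $M_2$ carries a nonzero parallel spinor.
\end{prop}

\begin{pf}
Write $\nu=\nu_1+\nu_2$ and $\Omega=\Omega_1+\Omega_2$ according to the splitting. Let $\mathcal U$ be the connected component of $\{\nu_1\neq0\}$ that contains $p$.

At any point where $H\ne0$, the projection onto $E_1$ commutes with $\fk$. By Lemma \ref{l:trans}, $W$ then lies in $E_1$ or in $E_2$. On $\mathcal U$ the first case holds, since $\nu\in W$. Where $H=0$, all $\sigma_X$ vanish. So everywhere on $\mathcal U$ we have $\sigma_X\in\Lambda^2E_1$ and $b(\hat R)=-4\nu\wedge H\in\Lambda^4E_1$. The wedge product is injective on $\Lambda^2E_1\otimes\Lambda^2E_2$. Therefore $\hat R$ has no mixed part on $\mathcal U$:
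\[\hat R=\hat R_1+\hat R_2,\qquad\hat R_i\in\Sym^2(\Lambda^2E_i).\]
Projecting $D_X\nu=-\Omega X-v(X)\nu$ and the definition of $\sigma_X$, we obtain on $\mathcal U$ the linear system
\[D_X\nu_2=-\Omega_2X-v(X)\nu_2,\qquad D_X\Omega_2=-v(X)\Omega_2+\hat R_2(\nu_2,X).\]
Near $p$ we have $H\neq0$, so $\nu_2=0$ and $E_2\subset TM$. The first equation then gives $\Omega_2=0$ near $p$. By uniqueness for ordinary differential equations, $\nu_2$ and $\Omega_2$ vanish on $\mathcal U$. Then $|\nu_1|=1$ on $\mathcal U$, so $\mathcal U$ is closed and equals $M$.

We now have
\begin{equation}\label{RDsplit}
R^D(X,Y)=\big(\hat R_1(X,Y)-2B(X,Y)\Omega\big)+\hat R_2(X,Y).
\end{equation}
The values of $\hat R_1$ are values of $\hat R$, so $\hat R_1\in\Sym^2\fg_1$. This proves the claim about the curvature of $E_1$. Since $BX=-D_X\nu\in E_1$, the map $B$ vanishes on $E_2$. Hence $D=\nabla$ on $E_2$, and $E_2$ is $\nabla$-parallel. For $Z\in E_2$ and $X\in E_1\cap TM$, (\ref{RDsplit}) gives $R^D(Z,X)=0$. So $(\nabla_ZB)X=C(Z,X)=0$, and $B$ is pulled back from $M_1$. Finally, $\nabla_Z\psi=D_Z\psi=0$ for $Z\in E_2$, so $M_2$ has a parallel spinor.
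\end{pf}

\begin{prop}\label{p:list}
Either $E_1$ has rank $7$ or $8$, or $E_1$ has a parallel special unitary structure for which $\Omega\in\fsu(E_1)$.
\end{prop}

\begin{pf}
By the theorem of Montgomery--Samelson and Borel \cite[7.13]{Besse}, a compact connected linear group that is transitive on the unit sphere has one of the following Lie algebras, in its usual representation:
\begin{gather*}
\mathfrak{so}(k),\quad\mathfrak u(k),\quad\fsp(k)\oplus\fsp(1),\quad\mathfrak{spin}(9),\\
\fg_2,\quad\mathfrak{spin}(7),\quad\fsu(k),\quad\fsp(k),\quad\fsp(k)\oplus\mathfrak u(1).
\end{gather*}
Those in the first row are holonomy algebras of symmetric spaces that are not Ricci-flat. So they annihilate no nonzero spinor and cannot equal $\fg_1$. The assertion is clear for the first four algebras in the second row. For the last one, $k=1$ gives $\mathfrak u(2)$ and $k=2$ gives rank $8$.

It remains to treat $\fg_1=\fsp(k)\oplus\R J_1$ with $k\geq3$. Here $J_1$ is parallel, and we complete it to a local standard frame $J_1,J_2,J_3$ of the parallel quaternionic structure of $E_1$. Let $c$ be the $J_1$-component of $\Omega$. We show that $\hat R_1\in\Sym^2\fsp(k)$ and $c=0$. By (\ref{RDsplit}), $\Omega$ and the curvature of $E_1$ then lie in $\fsp(k)\subset\fsu(2k)$, which proves the assertion.

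The kernel $V\subset E_1$ of an element of $\fg_1\setminus\fsp(k)$ satisfies $V\cap J_2V=0$. Such an element therefore has rank at least $2k>4$. The form $\nu\wedge H=-\frac14b(\hat R_1)$ is $J_1$-invariant, so $H=J_1\nu\wedge\beta$ for a two-form $\beta$ on $\{\nu,J_1\nu\}^\perp$. For $X\perp\nu,J_1\nu$, the element $\sigma_X=-J_1\nu\wedge\beta X+\nu\wedge rX$ has rank at most four, so it lies in $\fsp(k)$. If $\beta X\neq0$, its image is a nonzero quaternionic subspace of the span of $\nu,J_1\nu,\beta X,rX$. This span is then the quaternionic line $\HH\nu$. Consequently $\nu\wedge H$ is a multiple of the volume form of $\HH\nu$. By Lemma \ref{l:trans}, all $\sigma_X$ have rank at most four and lie in $\fsp(k)$.

Write $\hat R_1=Q+\frac12(J_1\otimes\gamma+\gamma\otimes J_1)+c'J_1\otimes J_1$ with $Q\in\Sym^2\fsp(k)$ and $\gamma\in\fsp(k)$. The derivation $(J_2)_*$ annihilates $b(Q)$ and the volume form of $\HH\nu$. Applying it to $b(\hat R_1)$ gives $J_3\wedge(\gamma+2c'J_1)=0$. Since $4k\geq6$, the wedge product with $J_3$ is injective on two-forms. So $\gamma=0$ and $c'=0$. The $J_1$-component of the definition of $\sigma_X$ now reads
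\begin{equation}\label{dc}
dc+c\,v=0 .
\end{equation}
On the set where $H\neq0$, the distribution $\ker H=(\HH\nu)^\perp$ is integrable, because $h^{-1}H$ is closed. For sections $X,Y$ of $E_1\cap(\HH\nu)^\perp$ on this set, (\ref{D}) yields
\[0=\la[X,Y],J_2\nu\ra=\la Y,J_2\Omega X\ra-\la X,J_2\Omega Y\ra=\la[J_2,\Omega]X,Y\ra=-2c\,\la J_3X,Y\ra .\]
So $c$ vanishes there, and by (\ref{dc}) it vanishes on $M$.
\end{pf}

\subsection{Families of K\"ahler metrics}

For a metric (\ref{typeK}) we put $u:=|\Theta|_{g_t}^{-1}$ and $\tau:=u^{-1}\partial_t$. Let $\omega_t=g_t(J\cdot,\cdot)$, and let $a$ be the gradient of $\log u$ along $(P,g_t)$. The Killing map of type (K) is $B/2$, where
\begin{equation}\label{BK}
B=\frac1{2u}\,\partial_t\omega_t-\tau\wedge Ja .
\end{equation}

\begin{prop}\label{p:K}
Let $\dim M=2m+1\geq3$. The following are locally equivalent.
\begin{enumerate}
\item The bundle $E$ has a parallel special unitary structure, with complex structure $J$ and complex volume form $\Upsilon$, and $\Omega=B+\nu\wedge v\in\fsu(E)$ for some vector field $v$.
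\item The pair $(g,B)$ is given by {\rm(\ref{typeK})} and {\rm(\ref{BK})}.
\end{enumerate}
In this case $v=d\log|\Theta|_{g_t}$.
\end{prop}

\begin{pf}
Assume the first condition. Locally there is a nonzero parallel spinor annihilated by $\fsu(E)$, so $v=d\log h$ by Lemma \ref{l:H}. Let $\Phi=\Phi_0+\nu\wedge\Phi_1$ be a parallel form with $\Omega_*\Phi=0$, where $\Phi_0,\Phi_1$ are forms on $M$. By (\ref{D}), $\nabla_X\Phi_0=BX\wedge\Phi_1$ and $\nabla_X\Phi_1=-BX\lrc\Phi_0$. Hence $d\Phi_0=2B\wedge\Phi_1$ and $d\Phi_1=B_*\Phi_0$. The tangential part of $\Omega_*\Phi=0$ is $B_*\Phi_0+v\wedge\Phi_1=0$. Therefore
\begin{equation}\label{forms}
d\Phi_0=2B\wedge\Phi_1,\qquad d(h\Phi_1)=0 .
\end{equation}
Put $\tau:=J\nu$. Write $J=\omega+\nu\wedge\tau$ and $\Upsilon=(\nu+i\tau)\wedge\Theta_1$, normalised by $|\Theta_1|=1$. By (\ref{forms}), the forms $h\tau$ and $\Theta:=h\Theta_1$ are closed. Locally, $h\tau=dt$. Since $\tau\lrc\Theta=0$, the form $\Theta$ descends to the local space $P$ of integral curves of $\tau$. There it is closed and decomposable with $\Theta\wedge\bar\Theta\neq0$. So it is a holomorphic volume form for an integrable complex structure on $P$, which agrees with $J$ on each level set of $t$. Thus $M=I\times P$ and $g=h^{-2}dt^2+g_t$, where $g_t$ is Hermitian and $|\Theta|_{g_t}=h$. The equation $d\omega=2B\wedge\tau$ shows that $g_t$ is K\"ahler and that $B|_{TP}=\frac1{2u}\partial_t\omega_t$. Finally, $\Omega\tau=J\Omega\nu=Jv$ gives $B\tau=-Ja$. This proves (\ref{BK}).

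Now assume the second condition. Extend $J$ to $E$ by $J\nu=\tau$ and put $\Upsilon:=(\nu+i\tau)\wedge u\Theta$. The endomorphism $L:=\frac1{2u}g_t^{-1}\partial_tg_t$ of $TP$ is symmetric and commutes with $J$. Let $\nabla^0$ be the connection on $E$ which makes $\nu$ and $\tau$ parallel and is the projection of $\nabla$ on $TP$. Along $P$ it is the Levi-Civita connection of $g_t$, and $\nabla^0_\tau=u^{-1}\partial_t+L$ on $TP$. So $\nabla^0$ is metric and preserves $J$. For $X\in TP$ we have $\nabla_X=\nabla^0_X+\tau\wedge LX$ and $\nabla_\tau=\nabla_\tau^0-\tau\wedge a$. With (\ref{BK}) this gives
\begin{align*}
D_X&=\nabla^0_X+(\tau\wedge LX+J\tau\wedge JLX)-\la Ja,X\ra\,\nu\wedge\tau,\\
D_\tau&=\nabla^0_\tau-(\tau\wedge a+J\tau\wedge Ja).
\end{align*}
The terms in parentheses lie in $\fsu(E)$. The form $\nu\wedge\tau$ commutes with $J$ and satisfies $(\nu\wedge\tau)_*\Upsilon=-i\Upsilon$. In particular, $DJ=0$.

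The form $\nabla_\tau^0(u\Theta)$ is a real multiple of the unit form $u\Theta$, so it vanishes. The formula for the Chern connection of the canonical bundle gives
\[\nabla^0_X(u\Theta)=\big((\bar\partial-\partial)\log u\big)(X)\,u\Theta=-i\la Ja,X\ra\,u\Theta .\]
Hence $D\Upsilon=0$. Finally, $B-\nu\wedge a$ commutes with $J$. Adding a multiple of $\nu\wedge\tau$ gives a section $B+\nu\wedge v$ of $\fsu(E)$. If $v=d\log h$, then $hu\,dt$ and $hu\,\Theta$ are closed by (\ref{forms}). So $hu$ is constant and $v=-d\log u$.
\end{pf}

\begin{exa}\rm
Let $P$ be a compact K\"ahler manifold with a holomorphic volume form, and let $(g_t)$ be any non-constant loop of K\"ahler metrics on $P$. The structure $(J,\Upsilon)$ above is globally defined on $\mathbb S^1\times P$. This gives closed manifolds with non-parallel skew Killing spinors in every odd dimension $n\ge3$. For $m=1$, the metrics (\ref{typeK}) are locally exactly the conformally flat ones, in agreement with \cite{HR}.
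\end{exa}

\subsection{Steady K\"ahler--Ricci solitons}

Let $M$ be of type (S). We use the notation of Remark \ref{r:stab}. By Proposition \ref{p:K}, the bundle $E'=E\oplus\R e$ has a parallel structure $(J,\Upsilon)$ with $\Omega'=B+\nu\wedge v'\in\fsu(E')$ and $v'(e)=\mu\neq0$. This structure does not depend on $s$, because $D_e=\partial_s$. Define a function $f$ and a vector field $\eta$ on $M$ by
\[z:=Je=f\nu+\eta .\]
Since $z$ is parallel, $\nabla_X\eta=fBX$, and so $d\eta=2fB$. The pair $(f,\eta)$ plays the role of the pair with the same name in \cite{GHK}.

\begin{prop}\label{p:S}
If $M$ is of type {\rm(S)}, then $\{f=0\}$ is empty or a smooth hypersurface. On its complement, $g$ is locally given by {\rm(\ref{typeS})} for a solution of {\rm(\ref{soliton})}. Conversely, for every solution of {\rm(\ref{soliton})} with $\mu\ne0$, the metric {\rm(\ref{typeS})} is of type {\rm(S)}. If $M$ is complete and simply connected and $(J,\Upsilon)$ is globally defined, then $f$ has a zero.
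\end{prop}

\begin{pf}
Write $v'=d\log h'$ and $\tau=J\nu$. The form $h'\tau$ is closed by (\ref{forms}), and $\la\tau,e\ra=-f$. Cartan's formula for its Lie derivative along $e$ gives $\mu h'\tau=-d(h'f)$, that is,
\begin{equation}\label{df}
df+fv'=-\mu\,\tau .
\end{equation}
Thus $|df|=|\mu|\neq0$ where $f=0$. This is the first claim.

Now let $f\neq0$. Replacing $(J,\Upsilon)$ by $(-J,\bar\Upsilon)$ if necessary, we may assume $f>0$. Form the manifold $\hat M$ of (\ref{KK}) with $h=1/f$ and $\theta=dx-\eta$. Then $-\frac h2d\theta=B$, so Lemma \ref{l:KK} applies. By (\ref{df}), the two-form appearing there is
\[\Omega_0:=B-\nu\wedge\frac{df}f=\Omega'+\frac\mu f\,\nu\wedge\tau .\]
It commutes with $J$ and annihilates $e$, hence also $z$. So $z$ and the complex structure $J$ on $z^\perp\subset E$ are $\hat\nabla$-parallel. Locally, $\hat M$ is therefore the product of a K\"ahler manifold $(P,g_P,J)$ and a line tangent to $z$. The Killing field $\xi=\nu/f$ preserves $z$ and $J$, and $\la\xi,z\ra=1$. Hence
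\begin{equation}\label{xi}
\xi=z-\frac1{2\mu}\,J\nabla\phi
\end{equation}
for a function $\phi$ on $P$ whose Hessian commutes with $J$. The complex volume form $\Upsilon_0:=e\lrc\Upsilon$ on $z^\perp$ is $D$-parallel, and $(\Omega_0)_*\Upsilon_0=-\frac{i\mu}f\Upsilon_0$. Thus
\begin{equation}\label{ups}
\hat\nabla\Upsilon_0=i\mu\,\xi\otimes\Upsilon_0,\qquad\mathcal L_\xi\Upsilon_0=0 .
\end{equation}
The curvature of the canonical bundle is $i\,\Ric_P(J\cdot,\cdot)$, and (\ref{xi}) gives $\mu\,d\xi=-\nabla d\phi(J\cdot,\cdot)$. So the first equation in (\ref{ups}) has a nonzero local solution if and only if $\Ric_P+\nabla d\phi=0$. For such a solution,
\[\mathcal L_\xi\Upsilon_0=\big(i\mu|\xi|^2+\tr_\C\hat\nabla\xi\big)\Upsilon_0=\frac i{4\mu}\big(4\mu^2+|d\phi|^2+\Scal_P\big)\Upsilon_0 .\]
This proves (\ref{soliton}). The metric $g$ is the restriction of $\hat g-|\xi|^{-2}\xi\otimes\xi$ to the transversal $P$. Since $4\mu^2|\xi|^2=-\Scal_P$, it equals (\ref{typeS}).

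Conversely, take a solution of (\ref{soliton}). Then (\ref{xi}) defines a nowhere vanishing Killing field on $P\times\R$ that preserves $z$ and $J$, and the quotient metric is (\ref{typeS}). By the computation above, (\ref{ups}) has a nonzero local solution. By Lemma \ref{l:KK}, the tensors $z$, $J$ and $\Upsilon_0$ are $D$-parallel. Moreover, $\Omega_0:=B+\nu\wedge d\log|\xi|$ annihilates $z$, commutes with $J$, and acts on $\Upsilon_0$ by $-i\mu|\xi|$. Put $Je:=z$ and $\Upsilon:=(e+iz)\wedge\Upsilon_0$. Then $\Omega_0-\mu|\xi|\,\nu\wedge J\nu$ lies in $\fsu(E')$ and has the form $B+\nu\wedge v'$ with $v'(e)=\mu$. By Proposition \ref{p:K}, the quotient is of type (S).

For the last claim, suppose that $f$ has no zero. Then $\hat M$ is globally defined. As a one-form, $z=\theta+\eta=dx$. So we can take $P=\{x=0\}\cong M$, with $g_P=g+f^{-2}\eta\otimes\eta\geq g$. This is a complete steady gradient Ricci soliton with negative scalar curvature. But complete steady gradient Ricci solitons have nonnegative scalar curvature \cite{Chen,Zhang}, a contradiction.
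\end{pf}

\begin{exa}\rm
On the disc $r<\pi/2$, the metric $dr^2+\tan^2r\,d\vartheta^2$ and the function $\phi=-2\log\cos r$ solve (\ref{soliton}) with $\mu=1$. The metric (\ref{typeS}) is $dr^2+\sin^2r\,d\vartheta^2$. We recover the round sphere $\mathbb S^2$ of \cite{HR}, with the equator as exceptional hypersurface. Products of this soliton give examples of type (S) in all even dimensions.
\end{exa}

\subsection{$\mathrm{G}_2$-structures}

In dimension seven, a $\mathrm{G}_2$-structure $\varphi$ inducing $g$ corresponds locally to a real unit spinor $\psi$, unique up to sign. This spinor satisfies (\ref{sks}) for a unique endomorphism field $A$. By \cite[Lemma 4.5]{ACFH}, $A$ is skew-symmetric if and only if $\varphi$ is of class $\mathcal W_2\oplus\mathcal W_4$, which means that $d\varphi=\vartheta\wedge\varphi$ for a one-form $\vartheta$. Then $d\vartheta\wedge\varphi=0$, hence $d\vartheta=0$. So this condition says that $\varphi$ is locally conformally closed.

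\begin{prop}\label{p:G}
A manifold of dimension $7-k$, $k\in\{0,1,2\}$, locally carries a nonzero skew Killing spinor if and only if it is locally of type {\rm(G)}.
\end{prop}

\begin{pf}
A nonzero parallel spinor of $E$ gives a nonzero skew Killing spinor on $M\times\R^k$ for the pulled back Killing map. It is constant along $\R^k$. Since Clifford multiplication is real in dimension seven, it can be taken real. It then defines the required $\mathrm{G}_2$-structure. Conversely, the Killing map of a translation invariant spinor is translation invariant and vanishes on $\R^k$. If it is skew-symmetric, it is pulled back from $M$, and we restrict the spinor to $M$.
\end{pf}

\begin{rem}\rm
For $k=1$, write $\varphi=ds\wedge\omega+\rho$ with an $\mathrm{SU}(3)$-structure $(\omega,\rho)$, and $\vartheta=-d\log h-\mu\,ds$. The condition becomes
\[d(h\omega)=\mu\,h\rho,\qquad d(h\rho)=0 .\]
For $\mu=0$, the pair $(h\omega,h\rho)$ is a Type IIA structure in the sense of \cite{FPPZ}. The case $\mu\neq0$ includes the strictly nearly K\"ahler six-manifolds. Such structures with $\mu=0$, and conformally closed $\mathrm{G}_2$-structures, are known to arise on circle quotients of torsion-free $\mathrm{G}_2$- and $\mathrm{Spin}(7)$-structures \cite{AS,Fowdar}. Those examples are of both types (Q) and (G).
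\end{rem}

\section{Classification}\label{S6}

\begin{pf}[Proof of Theorem A]
Choose $v$, $\mu$ and a unit spinor $\psi$ as in Proposition \ref{p:eigen}.

Suppose first that $\mu=0$. Then (N) holds on $M$. If $H=0$, Proposition \ref{p:Q} gives the first alternative. Otherwise, Proposition \ref{p:split} gives the splitting, with $T_2=E_2$, and $E_1$ is the bundle $TM_1\oplus\R\nu$ of the factor $M_1$. If $E_1$ has rank $7$ or $8$, then $M_1$ is of type (G) by Proposition \ref{p:G}. If not, it is of type (K) by Propositions \ref{p:list} and \ref{p:K}.

Now suppose that $\mu\neq0$. By (\ref{eigen}), $\mu=\la(\nu\wedge B)\cdot\psi,\psi\ra$, so $B$ vanishes nowhere. By Remark \ref{r:stab}, (N) holds on $M'=M\times\R$ with $v'=v+\mu e$. The corresponding three-form $dB-v\wedge B-\mu\,e\wedge B$ is nonzero. Proposition \ref{p:split} yields a splitting $E'=E_1\oplus E_2$, and $v'=\Omega'\nu$ lies in $E_1$.

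We claim that $e\in E_1$. The projection $e_2$ of $e$ to $E_2$ is parallel. So $e_2=y+|e_2|^2e$, where $y$ is a parallel section of $E$. Since $v\perp y$ by Proposition \ref{p:eigen}, we get $0=\la v',e_2\ra=\mu|e_2|^2$, which proves the claim.

Hence $T_2:=E_2$ is a $\nabla$-parallel subbundle of $TM$. Locally $M=M_1\times M_2$, and $E_1$ is the bundle attached to the factor $M_1\times\R$ of $M'$. If $E_1$ has rank $7$ or $8$, then $M_1$ has dimension $5$ or $6$ and is of type (G). If not, $M_1\times\R$ is of type (K) by Propositions \ref{p:list} and \ref{p:K}, with $\partial_s\log|\Theta|_{g_t}=v'(e)=\mu$. So $M_1$ is of type (S).

For the converse, each of the four types locally has a nonzero parallel spinor of $E$ by Propositions \ref{p:Q}, \ref{p:K} and \ref{p:G}. For type (S) one restricts this spinor from $M_1\times\R$ to $M_1$. On a product $M_1\times M_2$, the holonomy algebra of $D$ is the sum of that of the first factor and the Riemannian holonomy algebra of $M_2$. So it again annihilates a nonzero spinor.
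\end{pf}

\begin{pf}[Proof of Theorem B]
We apply the preceding proof to the universal cover $\tilde M$. We first exclude the case $\mu=0$, $H=0$. In that case write $v=d\log h$ on $\tilde M$. The local metrics $\hat g$ of Proposition \ref{p:Q} carry parallel spinors, so they are Ricci-flat. By O'Neill's formulas \cite[Chap.~9]{Besse},
\begin{equation}\label{oneill}
\Ric(X,X)-\frac1h\nabla dh(X,X)=2|BX|^2,\qquad\tr\,\nabla dh=h\sum_j|Be_j|^2 .
\end{equation}
We use the weighted Bishop--Gromov theorem \cite{Qian}, see also \cite{Lott}. It states that, on a complete $n$-manifold with $\Ric-h^{-1}\nabla dh\geq0$, the integral of $h$ over a ball of radius $\varrho$ with fixed centre, divided by $\varrho^{n+1}$, is non-increasing in $\varrho$.

Since $v$ is canonical, it is invariant under every deck transformation $\gamma$. So $\gamma^*h=c_\gamma h$ for a constant $c_\gamma>0$. For a fixed ball $\mathcal B$, the integral of $h$ over $\gamma^j\mathcal B$ is $c_\gamma^j\int_{\mathcal B}h$. The set $\gamma^j\mathcal B$ lies in a ball concentric with $\mathcal B$ of radius $O(|j|)$. The polynomial bound forces $c_\gamma=1$. Thus $h$ descends to $M$. Integrating the second equation in (\ref{oneill}) over $M$ gives $B=0$, contrary to the assumption.

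So we are in the second alternative of Theorem A, and the product $\tilde M=M_1\times M_2$ is global by de Rham's theorem. In cases (K) and (S), the structure $(J,\Upsilon)$ given by Proposition \ref{p:list} is globally defined. In case (K), $h\tau$ is a closed, nowhere vanishing one-form on the simply connected manifold $M_1$. So $M_1$ is non-compact and $\pi_1(M)$ is infinite. In case (S), the hypersurface is non-empty by Proposition \ref{p:S}. The last assertion follows because manifolds of type (S) have even dimension.
\end{pf}

We finish with the dimension studied in \cite{GHK}.

\begin{cor}\label{c:four}
A four-dimensional Riemannian manifold locally carries a nonzero skew Killing spinor if and only if it is locally one of the following:
\begin{enumerate}
\item the product of a line and a conformally flat three-manifold;
\item a hyperk\"ahler manifold $(P,g_P)$ with a triholomorphic Killing vector field $Z$, endowed with the deformed metric $g_P-(1+|Z|^2)^{-1}Z\otimes Z$;
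\item a manifold of type {\rm(S)}. Outside a hypersurface, it is given by {\rm(\ref{typeS})} for a steady K\"ahler--Ricci soliton of complex dimension two satisfying {\rm(\ref{soliton})}.
\end{enumerate}
\end{cor}

\begin{pf}
In type (Q), the invariant parallel spinor on $\hat M^5$ defines an invariant parallel $\mathrm{SU}(2)$-structure. So locally $\hat M=P\times\R$ with $P$ hyperk\"ahler, and $\xi=Z+c\,\partial_y$ with $Z$ triholomorphic and $c$ constant. If $c\neq0$, we normalise $c=1$ and obtain the second case. If $c=0$, we obtain the first case, since the quotient of $P$ by $Z$ carries a skew Killing spinor and is therefore conformally flat \cite{HR}.

In the second alternative of Theorem A there are three possibilities. If $M_1$ is three-dimensional of type (K), we are in the first case. If $M_1$ is four-dimensional of type (S), we are in the third. If $M_1$ is two-dimensional of type (S), then $M_2$ is flat, and $M_1\times\C$ is again of type (S). The converse follows from Theorem A.
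\end{pf}

\end{document}
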